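\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\def\oM{\overline{M}}
\def\LM{\overline{LM}}
\def\bP{\mathbb P}\def\bA{\mathbb A}\def\bC{\mathbb C}
\def\bQ{\mathbb Q}\def\bZ{\mathbb Z}
\def\cO{\mathcal O}\def\cE{\mathcal E}\def\cF{\mathcal F}
\def\cG{\mathcal G}\def\cC{\mathcal C}
\def\eps{\varepsilon}
\DeclareMathOperator{\Eff}{Eff}\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Bl}{Bl}
\swapnumbers
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Remarks}[Theorem]{Remarks}
\newtheorem{Review}[Theorem]{}

\begin{document}

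\title[Effective divisors and Mori chambers]{Effective divisors, Mumford's example, and\\ Mori chambers of moduli of stable rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the ample cone of $\oM_{0,n}$, and every other Mori chamber, can be read off from the effective cone of one larger space $\oM_{0,N}$. The tool is an asymptotic formula for the boundary of that cone near a special ray.
\end{abstract}

\maketitle

\section{Introduction}

Since Harris and Mumford \cite{HM}, the birational study of moduli of curves has had two main tasks. One is to find the cone of effective divisors. The other is to cut this cone into Mori chambers \cite{HK}, which correspond to birational models. The second looks much finer than the first, because the effective cone of a variety does not even locate its ample cone.

In genus zero there was a conjecture for each task. Castravet and Tevelev \cite{CT1} proposed that boundary and hypertree divisors generate the effective cone, and the F-conjecture gave inequalities for the nef cone. Both are false \cite{Op,DGJ,Al}. We prove that in genus zero the second task is contained in the first: any description of the effective cones also describes all Mori chambers.

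We work over $\bC$. We write $\Eff(X)\subset\Pic(X)_\bQ$ for the cone of classes with an effective multiple. The \emph{Mori chamber} of a birational contraction $f:X\dashrightarrow X'$ onto a $\bQ$-factorial projective variety is the cone generated by $f^*\Nef(X')$ and the $f$-exceptional divisors.

\begin{Definition}
Fix three classes $P,F,G\in\Pic(\oM_{0,N})_\bQ$. The \emph{threshold} of a fourth class $T$ is
$$\tau(T)=\inf\{\eps\in\bQ_{>0}\ |\ P-T+\eps F+aG\in\Eff(\oM_{0,N})\ \text{for some}\ a\in\bQ\}.$$
\end{Definition}

Thus $\tau$ records a piece of the boundary of the effective cone, projected along $G$. Our main result recovers the chambers from this function.

\begin{Theorem}\label{main}
Let $X=\oM_{0,n}$ and $m=n-3\ge2$. Let $W$ be the blow-up of the diagonal in $X\times X$, with exceptional divisor $E$. There exist an integer $N$, classes $P,F,G$ on $\oM_{0,N}$, classes $C,C'$ on $W$, and a linear map $\Theta:\Pic(W)_\bQ\to\Pic(\oM_{0,N})_\bQ$ with the following properties. All limits are taken over positive rational numbers.
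\begin{enumerate}
\item For every $D\in\Pic(W)_\bQ$ the limit $\Lambda(D)=\lim_{t\to0}t^{-2m-2}\,\tau(t\,\Theta D)$ exists, and
$$\vol_W(D)=\lim_{h\to0}\frac{\Lambda(D+hC)+\Lambda(D+hC')-\Lambda(D)-\Lambda(D+hC+hC')}{3(2m+1)h^2}.$$
\item Let $A$ be a rational class in the interior of a Mori chamber of $X$. Then this chamber is the closure of the set of big rational classes $L$ such that
$$\lim_{s\to0}\frac{\vol_W(A\boxtimes L)-\vol_W(A\boxtimes L-sE)}{s^m}=\binom{2m}{m}\vol_X(A+L).$$
\end{enumerate}
\end{Theorem}

Since $\vol_W(L\boxtimes L)=\binom{2m}{m}\vol_X(L)^2$, both sides in (2) are computed by (1). When $A$ is ample, (2) gives the nef cone.

Part (1) is a special case of a formula for arbitrary families of singularities.

\begin{Definition}
An \emph{integral arc} in $\bA^d$ is a $d$-tuple $\phi$ of algebraically independent elements of a ring $\bZ[a_1,\ldots,a_q,t,t^{-1}]$. It defines the valuation $w(f)=\ord_tf(\phi)$ on $\bC[\xi]=\bC[\xi_1,\ldots,\xi_d]$. It is \emph{centered at the origin} if $w(\xi_j)>0$ for all $j$. Given valuations $w_1,\ldots,w_r$ of this kind and $c\in\bQ^r$, put
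$$I(c)=\{f\ |\ w_i(f)\ge c_i\ \text{for all}\ i\},\qquad
\ell(c)=\lim_{k\to\infty}\frac{(d-1)!}{k^d}\dim\bC[\xi]/I(kc).$$
The limit exists by \cite[Theorem 3.8]{LM}. The function $\ell$ is non-decreasing and homogeneous of degree $d$.
\end{Definition}

\begin{Theorem}\label{asymp}
Let $d\ge2$ and let $w_1,\ldots,w_r$ be defined by integral arcs in $\bA^d$ centered at the origin. There exist $N$ and classes $P,F,G,T_1,\ldots,T_r$ on $\oM_{0,N}$ such that, for every $c\in\bQ^r$, we have $\tau(\sum c_iT_i)\le\ell(c)$ and
$$\tau\Bigl(t\sum c_iT_i\Bigr)=t^d\bigl(\ell(c)+O(t^{1/(d-1)})\bigr)\qquad\text{as}\ t\to0^+.$$
\end{Theorem}

Here is the idea. Counting parameters produces a divisor with a prescribed singularity as soon as the volume of its class exceeds the normalized number of conditions. The converse is a problem of Nagata type. It can fail by a definite amount only if a subvariety of small degree passes through the singular point. Mumford's example \cite[I.10]{Ha} carries a nef class of volume zero that has positive degree on every proper subvariety. Near that class no subvariety is small compared with the volume, so the count becomes asymptotically exact. We build such an example on a rational variety and then encode it by divisors on $\oM_{0,N}$.

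\begin{Remarks}
(a) The pseudoeffective cone of $\oM_{0,n}$ is not polyhedral for $n\ge10$ by \cite{CLTU}, for $n\ge8$ by Mullane \cite{Mu}, and for $n=7$ by Braun \cite{Br}. These are the closest earlier results on its shape. Theorem~\ref{asymp} produces boundary points with any prescribed order of contact $d\ge 2$ and computes the leading term there.

(b) By \cite[Theorem 0.3]{GKM}, the nef cone of $\oM_{g,n}$ is cut out by finitely many explicit inequalities together with the nef cone of $\oM_{0,g+n}$. So the ample cone of every $\oM_{g,n}$ is also determined by one effective cone in genus zero.

(c) The ingredients have known sources. Subramanian \cite{Su} extended Mumford's example to higher dimension. The argument in Section~\ref{zero} is the differentiation method of Faltings \cite{Fa} and of Ein, K\"uchle and Lazarsfeld \cite{EKL}. The last step of Section~\ref{arcs}, which passes from blown-up toric varieties to $\oM_{0,N}$, follows \cite{CT2,CLTU}.

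(d) Our results fall short of a description of $\Eff(\oM_{0,n})$: they show what such a description must contain. The number $N$ is very large. Theorem~\ref{asymp} is also only asymptotic. We do not know whether $\tau(\sum c_iT_i)=\ell(c)$ for all small $c$.
\end{Remarks}

The paper is organized as follows. In Section~\ref{arcs} we turn interpolation problems into divisor classes on $\oM_{0,N}$. In Section~\ref{mumford} we write Mumford's example as such a problem. Section~\ref{zero} proves Theorem~\ref{asymp}, and Section~\ref{chambers} deduces Theorem~\ref{main}.

\section{Arcs and Interpolation Problems}\label{arcs}

\begin{Lemma}\label{stable}
Let $\phi$ be an integral arc in $\bA^p$ with valuation $w$. There is an integer $K$ such that, for every $f\in\bC[x_1,\ldots,x_p]$:
\begin{itemize}
\item[(a)] $w(\partial f/\partial x_l)\ge w(f)-K$ for all $l$;
\item[(b)] if $\Bbbk\supset\bC(a_1,\ldots,a_q)$ is a field and $\psi\in\Bbbk((t))^p$ is congruent to $\phi$ modulo $t^K$, then $\ord_tf(\psi)=w(f)$.
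\end{itemize}
\end{Lemma}

\begin{proof}
The Jacobian matrix of $\phi$ with respect to $(a,t)$ has rank $p$, by algebraic independence. The partial derivatives of $f(\phi)$ have order at least $w(f)-1$. So (a) follows from the chain rule, after inverting a non-singular $p\times p$ submatrix.

For $K$ large, Hensel's lemma gives $\alpha_1,\ldots,\alpha_q,\beta\in\Bbbk[[t]]$ such that $\psi=\phi(a+t\alpha,\,t+t^2\beta)$. This substitution does not change the leading term of $f(\phi)$, which proves (b).
\end{proof}

\begin{Definition}
An \emph{interpolation problem} consists of a polynomial or Laurent polynomial ring over $\bC$, finitely many valuations $v_i$ on it, and linear forms $\theta_i$ on a finite-dimensional $\bQ$-vector space of parameters. For a parameter $b$, put
$$S(b)=\{f\ |\ v_i(f)\ge\theta_i(b)\ \text{for all}\ i\}.$$
The \emph{cone} of the problem is the set of $b$ such that $S(kb)\ne0$ for some integer $k\ge1$. The problem is \emph{bounded} if there is a linear form $h$ such that all exponents occurring in elements of $S(b)$ lie in $[-h(b),h(b)]$.
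\end{Definition}

By taking powers of $f$, we may always assume that $k$ is as divisible as we like.

\begin{Proposition}\label{encode}
Consider a bounded problem on $\bC[x_1,\ldots,x_p]$ whose valuations are defined by integral arcs. Its cone is the preimage of some $\Eff(\oM_{0,N})$ under a linear map.
\end{Proposition}

\begin{proof}
We change the problem three times without changing its cone. Call a valuation on a Laurent ring \emph{elementary} if it is the order in $t$ after each coordinate is replaced either by $\beta t^e$ with $e\in\bZ$ or by $1+\beta t^e$ with $e>0$. Here each coordinate has its own exponent $e$ and its own new variable $\beta$. Call the valuation \emph{monomial} if only substitutions of the first kind occur.

\begin{Review}\textsc{Reduction to elementary valuations.}
We may assume that all the arcs $\phi_i$ use the same variables, and we rename $t$ as $a_0$. For each $l\le p$, list the terms $\pm a^\alpha$ of the $l$-th coordinates of all the arcs, with repetitions according to the coefficients. Add to each list two terms $+1$ and $-1$ that belong to no arc.

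Take a variable $u_\alpha$ for each term. Take also a variable $u_{\alpha\gamma}$ for each unordered pair of terms of opposite signs in the same list. In the Laurent ring on all the $a$'s and $u$'s, put
$$y_\alpha=a^\alpha u_\alpha\prod_\gamma u_{\alpha\gamma},\qquad x_l=\sum\pm y_\alpha,$$
where the sum runs over the $l$-th list.

The $y_\alpha$ are part of a basis of the character lattice. So the subring $\bC[y]$ is cut out by finitely many conditions $v(f)\ge0$ with $v$ monomial. Inside $\bC[y]$, the ring $\bC[x]$ consists of the polynomials that are invariant under simultaneous translation of $y_\alpha$ and $y_\gamma$, for every pair as above.

Fix such a pair. Substitute $\beta t^{-1}$ for $u_{\alpha\gamma}$, substitute $\beta$ for each $u_\nu$ with $\nu\ne\alpha,\gamma$, and substitute $1+\beta t$ for every remaining coordinate. Then $y_\gamma$ has order $-1$, while $y_\alpha-y_\gamma$ and the $y_\nu$ have order $0$. Their leading coefficients are algebraically independent. In these coordinates on $\bC[y]$, the resulting valuation $v$ is therefore minus the degree in $y_\gamma$. So $v(f)\ge0$ expresses exactly the required invariance.

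Finally, fix an arc $\phi_i$ and a large integer $K'$. Substitute $\beta t$ for $a_0$ and $\beta$ for each other $a_j$. Substitute $\beta t^{K'}$ for $u_\alpha$ if the term $\alpha$ does not belong to $\phi_i$, and $1+\beta t^{K'}$ for all remaining $u$'s. Up to rescaling $t$ and renaming variables, $x$ becomes $\phi_i$ plus terms of high order. By Lemma~\ref{stable}(b), this elementary valuation restricts to $v_i$ on $\bC[x]$.

We have obtained a bounded problem with the same solutions, in which every valuation is elementary.
\end{Review}

\begin{Review}\textsc{Reduction to one non-monomial valuation.}
Rename the coordinates $u_1,\ldots,u_g$, and let $h=h(b)$ be the bound, which we may assume to be an integer. Put
$$u_j=\frac{p_j-q_j}{p_j-r_j},\qquad \tilde f=f\cdot\prod_j(p_j-q_j)^h(p_j-r_j)^h.$$
This identifies Laurent polynomials with exponents in $[-h,h]$ and polynomials that are translation invariant and homogeneous of degree $2h$ in each triple $(p_j,q_j,r_j)$.

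Polynomiality and homogeneity are conditions on monomial valuations. Given these, invariance is equivalent to $\mult_e\tilde f\ge2gh$, where $e=(1,\ldots,1)$. Indeed, a form whose multiplicity at $e$ equals its degree is invariant under translation by $e$. By multihomogeneity it is then invariant under translation of each triple separately. The converse is clear.

Note that $u_j-1=(r_j-q_j)/(p_j-r_j)$. For $e_j\ge0$, the substitutions $\beta t^{e_j}$, $\beta t^{-e_j}$ and $1+\beta t^{e_j}$ for $u_j$ therefore correspond to the weights $(e_j,e_j,0)$, $(e_j,0,e_j)$ and $(0,e_j,e_j)$ on $(p_j,q_j,r_j)$. So each elementary valuation is the restriction of a monomial one. Its values on $f$ and $\tilde f$ differ by a fixed multiple of $h$.

We have obtained a bounded problem whose valuations are $\mult_e$ and monomial ones.
\end{Review}

\begin{Review}\textsc{Passage to $\oM_{0,N}$.}
Rename the coordinates $x_1,\ldots,x_p$ and the bound $h$. For a large $J$, consider the surjection of tori
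$$x_l=\prod_{j=1}^Jz_{lj}/z'_{lj},$$
and put $N=2pJ+3$. The Losev--Manin space $\LM_N$ \cite{LoM} is a smooth toric compactification of the source. Its rays are spanned by the non-zero vectors with entries in $\{0,1\}$ and by their negatives.

The kernel of the surjection is a torus generated by the one-parameter subgroups $e_{lj}+e'_{lj'}$. We set $\theta_\rho=0$ on these rays and their negatives. This forces a Laurent polynomial to be pulled back from the target.

For $J$ large, the monomial valuations $v_i$ of our problem lift to further, pairwise distinct rays. We give these rays the forms $\theta_i$. To all remaining rays we give the form $-(N-3)h$, which imposes nothing new. The surjection is smooth, so it preserves multiplicity at $e$.

Let $E_e$ be the exceptional divisor of $\Bl_e\LM_N$, and let $\theta_e$ be the form attached to $\mult_e$. For divisible $b$ we get
$$S(b)\simeq H^0\Bigl(\Bl_e\LM_N,\ -\sum_\rho\theta_\rho(b)D_\rho-\theta_e(b)E_e\Bigr).$$
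It remains to pull this divisor back by the birational morphism $\oM_{0,N}\to\Bl_e\LM_N$ of \cite{Ka,CT2}.
\end{Review}
This proves the Proposition.
\end{proof}

\section{Mumford's Example over the Projective Line}\label{mumford}

Fix $d\ge2$. The unitary reflections of order two generate a normal subgroup of $U(d)$ that contains $SU(d)$. Choose finitely many elements generating a dense subgroup of $SU(d)$, and write each as a product of reflections. Listing each of these reflections twice in a row, we get reflections $R_1,\ldots,R_s$ with product $1$.

They define a unitary local system on $\bP^1\setminus\{1,\ldots,s\}$. Let $\pi:\Sigma\to\bP^1$ be the double cover branched at $1,\ldots,s$, with involution $\iota$. The pull-back of the local system extends to a unitary flat bundle $\cE$ on $\Sigma$ with an action of $\iota$. The closure of its monodromy group contains $SU(d)$.

Let $Y=\bP(\cE)/\iota$. This is a normal projective variety of dimension $d$. Let $P_Y$ be the class induced by $\cO(1)$, and let $F_Y$ be the class of a fiber of $Y\to\bP^1$. Both are nef, $2P_Y$ is Cartier, and $(P_Y+\eps F_Y)^d=d\eps$.

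\begin{Lemma}\label{positive}
If $V\subset Y$ is a subvariety with $0<\dim V<d$, then $P_Y^{\dim V}\cdot V\ge2^{-d}$.
\end{Lemma}

\begin{proof}
Since $2P_Y$ is Cartier, it suffices to prove positivity, and we may do so on $\bP(\cE)$. In flat unitary trivializations the Fubini--Study forms glue to a semipositive form $\omega$ representing $\cO(1)$. Its kernel is the tangent line to the flat foliation.

If $\int_V\omega^{\dim V}=0$, then $V$ is tangent to this foliation, and so it is a union of leaves. It then cuts a fiber in a non-empty proper closed subset invariant under the monodromy. This is impossible, because $SU(d)$ acts transitively on $\bP^{d-1}$.
\end{proof}

\begin{Review}\textsc{A family of deformations.}
Write $\cF=(\pi_*\cE)^\iota\simeq\bigoplus\cO(n_i)$. Let $y_1,\ldots,y_d$ be the corresponding basis over the affine line with coordinate $z$. Near the ramification point over $j$, the involution acts on $\cE$ by a reflection. So $\cE$ is generated there by $\pi^*\cF$ and $\lambda_j/\sqrt{z-j}$, for some linear form $\lambda_j$ in the $y_i$.

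The same recipe defines an $\iota$-equivariant bundle $\cE_\lambda$ of degree $0$ for every $\lambda=(\lambda_1,\ldots,\lambda_s)\in(\bP^{d-1})^s$. We denote by $\lambda^0$ the value that gives $\cE$. Put
$$V_\lambda(k,l)=H^0\bigl(\Sigma,\ \Sym^k\cE_\lambda\otimes\pi^*\cO(l)\bigr)^\iota.$$
For even $k$ we have $V_{\lambda^0}(k,l)=H^0(Y,kP_Y+lF_Y)$.

For any equivariant bundle $\cG$ of degree $0$, the pull-back of $(\pi_*\cG)^\iota$ contains the twist of $\cG$ by minus the ramification divisor. So $(\pi_*\cG)^\iota$ has slope at least $-s/2$, and Riemann--Roch gives
\begin{equation}\label{RR}
\dim V_\lambda(k,l)\ge\binom{k+d-1}{d-1}\Bigl(l-\frac s2\Bigr).
\end{equation}
\end{Review}

\begin{Review}\label{coordinates}\textsc{Sections as polynomials.}
An element of $V_\lambda(k,l)$ is a form of degree $k$ in $y$ with coefficients in $\bC(z)$. Multiply it by $\prod_j(z-j)^k$ and set $y_d=1$. This gives a polynomial $g$ on the affine space $\bA^d$ with coordinates $z,y_1,\ldots,y_{d-1}$. The set $U=\{z\ne1,\ldots,s\}\subset\bA^d$ is open in $Y$, and for $\lambda=\lambda^0$ the polynomial $g$ is a local equation of the section there.

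On the chart $\lambda_j=y_1-\sum_{i\ge2}\lambda_{ji}y_i$, the polynomials that occur are those satisfying the following conditions.
\begin{itemize}
\item[(i)] The degree of $g$ in $y$ is at most $k$.
\item[(ii)] For the weights $\deg z=1$ and $\deg y_i=n_d-n_i$, the degree of $g$ is at most $l+(s+n_d)k$.
\item[(iii)] For each $j$, the order of $g$ is at least $2k$ with respect to the weights $2,1,0,\ldots,0$ on the coordinates $z-j,\lambda_j,y_2,\ldots,y_{d-1}$.
\end{itemize}
Here (ii) is regularity over $z=\infty$, and (iii) is regularity over $z=j$.
\end{Review}

\section{A Zero Estimate}\label{zero}

Let $w_1,\ldots,w_r$ be as in Theorem~\ref{asymp}, and let $K$ satisfy Lemma~\ref{stable} for all of them. We say that a section $g$ has \emph{type $c$ at $x\in U$} if $g(x+\xi)\in I(c)$.

We use the following form of B\'ezout's inequality. Let $A$ be a nef line bundle on $Y$, and let $\mathfrak b$ be the base ideal of a non-empty linear system in $|A|$. Let $V$ be an irreducible component of the base locus that meets the smooth locus of $Y$. Then
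\begin{equation}\label{bezout}
e_V(\mathfrak b)\,\bigl(A^{\dim V}\cdot V\bigr)\le A^d,
\end{equation}
where $e_V$ is the Samuel multiplicity at the generic point of $V$. To see this, intersect $d-\dim V$ general members one at a time. Before each step, discard the components that lie in the base locus. They have non-negative degree and do not contain $V$. The coefficient of $V$ in the final cycle is at least $e_V(\mathfrak b)$.

\begin{Proposition}\label{estimate}
Let $\eps>0$ and $0<\delta\le1$ be rational numbers with $\delta^{d-1}>2^dd\eps$. Put $c_i'=c_i-(d-1)K\delta$, and assume that all $c_i'$ are positive. Suppose that for some $k$ and every $x\in U$ there is a non-zero section in $V_{\lambda^0}(k,k\eps)$ of type $kc$ at $x$. Then $\eps\ge\ell(c')$.
\end{Proposition}

\begin{proof}
Put $A=P_Y+\eps F_Y$. Solve the linear conditions over $\bC(x)$ and clear denominators. This gives a non-zero $\sigma\in H^0(Y,kA)\otimes\bC[x]$ such that
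$$\sigma(x+\xi,x)\in I(kc)\otimes\bC[x].$$
After raising $\sigma$ to a power, we may assume that $k$ is even and that $q=k\delta$ is an integer.

In the variables $(\xi,x)$, differentiating $\sigma$ in the parameter $x_j$ is the operator $\partial/\partial x_j-\partial/\partial\xi_j$. By Lemma~\ref{stable}(a), the sections $\partial_x^\alpha\sigma$ with $|\alpha|\le(d-1)q$ therefore have type $kc'$ at $x$. In particular they vanish on the diagonal $\Delta\subset Y\times U$.

For $0\le j\le d-1$, let $Z_j\subset Y\times U$ be the common zero set of the $\partial_x^\alpha\sigma$ with $|\alpha|\le jq$. We claim that $\Delta$ is an irreducible component of $Z_{d-1}$.

If it is not, we can choose irreducible components $Z_j'$ of $Z_j$ with
$$Z_0'\supset Z_1'\supset\ldots\supset Z_{d-1}'\supsetneq\Delta.$$
These $d$ varieties have dimensions between $d+1$ and $2d-1$. So $Z'_j=Z'_{j+1}$ for some $j$. Call this variety $Z$. It dominates both factors, because it contains $\Delta$.

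By generic smoothness of $Z\to Y$, the fields $\partial/\partial x_i$ span the normal space at a general point of $Z$. So if a section has multiplicity $\nu\ge1$ along $Z$, then one of its first $x$-derivatives has multiplicity exactly $\nu-1$. Since $Z\subset Z_{j+1}$, every $\partial_x^\alpha\sigma$ with $|\alpha|\le jq$ must have multiplicity greater than $q$ along $Z$.

Take a general point $(y,x)\in Z$, and let $V\subset Y$ be the component through $y$ of the fiber of $Z$ over $x$. Its dimension $v$ satisfies $1\le v\le d-1$. It is a component of the base locus of the sections $\partial_x^\alpha\sigma(\,\cdot\,,x)$ with $|\alpha|\le jq$, and they all vanish along it to order at least $q$. Now \eqref{bezout} and Lemma~\ref{positive} give
$$q^{d-v}k^v2^{-d}\le q^{d-v}(kA)^v\cdot V\le k^dd\eps.$$
So $\delta^{d-1}\le\delta^{d-v}\le2^dd\eps$. This contradiction proves the claim.

Hence a general $x$ is an isolated base point of the sections $\partial_x^\alpha\sigma(\,\cdot\,,x)$ with $|\alpha|\le(d-1)q$. Their base ideal at $x$ is contained in $I(kc')$. Since $I(kc')^i\subset I(ikc')$ for all $i$, the Samuel multiplicity of $I(kc')$ is at least $dk^d\ell(c')$. A second use of \eqref{bezout} gives $dk^d\ell(c')\le k^dd\eps$.
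\end{proof}

\begin{proof}[Proof of Theorem~\ref{asymp}]
Consider the polynomial ring in the variables $z,y_1,\ldots,y_{d-1}$, the $\lambda_{ji}$, and $x_1,\ldots,x_d$. Impose on an element $g$ the conditions (i)--(iii) of \ref{coordinates}, together with
$$g(x+\xi,\lambda,x)\in I(c)\otimes\bC[\lambda,x]\qquad\text{and}\qquad\deg g\le a.$$
Each of these conditions bounds valuations defined by integral arcs from below by linear forms in $(k,l,a,c)$. The last one makes the problem bounded. By Proposition~\ref{encode}, there are classes on some $\oM_{0,N}$ such that $(k,l,a,c)$ lies in the cone of the problem if and only if
$$kP+lF+aG-\sum c_iT_i\in\Eff(\oM_{0,N}).$$

So $P-\sum c_iT_i+\eps F+aG$ is effective for some $a$ exactly when, for some $k$, the conditions other than the bound on $\deg g$ have a non-zero solution over $\bC(\lambda,x)$ with parameters $(k,k\eps,kc)$. Existence of a non-zero solution is a closed condition on $(\bP^{d-1})^s\times U$. So this is equivalent to:
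\begin{itemize}
\item[$(*)$] for some $k$ and all $(\lambda,x)$, the space $V_\lambda(k,k\eps)$ contains a non-zero section of type $kc$ at $x$.
\end{itemize}

If $\eps>\ell(c)$, then \eqref{RR} shows that $\dim V_\lambda(k,k\eps)>\dim\bC[\xi]/I(kc)$ for large divisible $k$. So $(*)$ holds, and $\tau(\sum c_iT_i)\le\ell(c)$.

For the lower bound, discard the indices with $c_i\le0$, which impose no condition. If none remain, both sides vanish. Otherwise, suppose that $(*)$ holds for $tc$ and some $\eps\le t^d(\ell(c)+1)$. For small $t$ we can apply Proposition~\ref{estimate} with $\delta=O(t^{d/(d-1)})$. The vector $(tc)'$ is then at least $(1-O(t^{1/(d-1)}))\,tc$ in every coordinate. Monotonicity and homogeneity of $\ell$ give
$$\eps\ge t^d\bigl(\ell(c)-O(t^{1/(d-1)})\bigr).\qedhere$$
\end{proof}

\section{Volumes and Mori Chambers}\label{chambers}

\begin{Notation}
By Kapranov \cite{Ka}, $X=\oM_{0,n}$ is an iterated blow-up of $\bP^m$ along linear subspaces $\Pi_I$ defined over $\bQ$. Let $H$ be the pull-back of a hyperplane, and let $E_I$ be the exceptional divisors.

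The group $\Pic(W)$ has a basis consisting of two hyperplane classes $H_1,H_2$ and divisors $E_1,\ldots,E_p$. The latter lie over the subvarieties $\Pi_I\times\bP^m$, $\bP^m\times\Pi_I$ and the diagonal, which we denote $\Gamma_1,\ldots,\Gamma_p$. For
$$D=a_1H_1+a_2H_2-\sum b_iE_i,$$
the space $H^0(W,D)$ consists of forms of bidegree $(a_1,a_2)$ with multiplicity at least $b_i$ along each $\Gamma_i$.
\end{Notation}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Take $d=2m+2$ and coordinates $(\xi,\xi')$ on $\bA^{m+1}\times\bA^{m+1}$. On a form $f$ of bidegree $(e_1,e_2)$ put
$$w(f)=2e_1+e_2,\qquad w'(f)=e_1+2e_2,\qquad w_i(f)=e_1+e_2+\mult_{\Gamma_i}f.$$
On an arbitrary polynomial take the minimum over bihomogeneous components.

These valuations come from integral arcs centered at the origin. For $w$ take $(t^2\alpha,t\alpha')$, where $\alpha,\alpha'$ are vectors of variables. For $\Pi_I\times\bP^m$ take $(t\gamma+t^2\alpha,\,t\alpha')$, where $\gamma$ is a generic linear combination of integral vectors spanning $\Pi_I$. For the diagonal take $(t\alpha,\,t\beta\alpha+t^2\alpha')$, where $\beta$ is one more variable. The remaining cases are symmetric.

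Attach to $D$ the vector $c(D)$ with entries $2a_1+a_2$, $a_1+2a_2$ and $a_1+a_2+b_i$. Let $\Theta D$ be the corresponding combination of the classes $T$ from Theorem~\ref{asymp}. That theorem gives $\Lambda(D)=\ell(c(D))$.

Put
$$C=2H_1-H_2+\sum E_i,\qquad C'=2H_2-H_1+\sum E_i.$$
Then $c(C)=(3,0,0,\ldots,0)$ and $c(C')=(0,3,0,\ldots,0)$. Write a bidegree as
$$k\bigl((a_1,a_2)+u(2,-1)+u'(-1,2)\bigr).$$
The piece of $I(kc(D))$ in this bidegree is $H^0(W,k(D+uC+u'C'))$ if $u,u'\ge0$, and is zero otherwise. Replacing $D$ by $D+hC$ only strengthens $u\ge0$ to $u\ge h$, and likewise for $C'$.

So the alternating sum of four colengths corresponding to the numerator in (1) counts the pieces with $0\le u,u'<h$. Each piece has dimension $k^{2m}\vol_W(D+uC+u'C')/(2m)!+o(k^{2m})$, uniformly in $(u,u')$. Integral bidegrees have density $3k^2$ in the $(u,u')$-plane. The numerator is therefore
$$3(2m+1)\int_0^h\!\!\int_0^h\vol_W(D+uC+u'C')\,du\,du',$$
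and we conclude by continuity of the volume.
\end{proof}

For big rational classes $A,L$ on $X$, put
$$\mu(A,L)=\lim_{k}\frac{m!}{k^m}\dim\bigl(H^0(kA)\cdot H^0(kL)\bigr),$$
where $k$ is large and divisible and the product is a subspace of $H^0(kA+kL)$. This is the restricted volume of $A\boxtimes L$ on the diagonal. The diagonal is not contained in the augmented base locus, so the limit exists and is continuous in $(A,L)$ by \cite{ELMNP2}.

\begin{Lemma}\label{diagonal}
The limit in Theorem~\ref{main}(2) equals $\binom{2m}{m}\mu(A,L)$.
\end{Lemma}

\begin{proof}
Use affine coordinates $x,x'$ on the two copies of $\bP^m$. Let $\nu$ be the codimension of $H^0(W,k(A\boxtimes L-sE))$ in $H^0(kA)\otimes H^0(kL)$. It is the rank of the map
$$f\mapsto\bigl((\partial_x^\alpha f)(x,x)\bigr)_{|\alpha|<ks}.$$
The number of indices $\alpha$ is $M\sim(ks)^m/m!$.

Each $\partial/\partial x_j$ is a regular vector field on $\bP^m$ tangent to the hyperplane at infinity. It lowers the multiplicity along each $\Pi_I$ by at most one. Hence
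$$\nu\le M\dim\Bigl(H^0\bigl(k(A+s\textstyle\sum E_I)\bigr)\cdot H^0(kL)\Bigr).$$

On the other hand, for every $|\alpha|<ks$ the space $H^0(kA)\otimes H^0(kL)$ contains
$$(x-x')^\alpha\cdot H^0(k(A-sH))\otimes H^0(k(L-sH)).$$
Looking at leading terms along the diagonal, we get
$$\nu\ge M\dim\bigl(H^0(k(A-sH))\cdot H^0(k(L-sH))\bigr).$$
Multiply both bounds by $(2m)!/k^{2m}$ and let $k\to\infty$. Then divide by $s^m$ and let $s\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
Let $\cC$ be the chamber, and let $f:X\dashrightarrow X'$ be its contraction. By Lemma~\ref{diagonal}, we have to study the equation
\begin{equation}\label{additive}
\mu(A,L)=\vol_X(A+L).
\end{equation}

Suppose that $L$ is in the interior of $\cC$. Then sections of multiples of $A$, $L$ and $A+L$ are sections of the corresponding ample classes on $X'$. The multiplication map is surjective for large divisible $k$, so \eqref{additive} holds.

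Conversely, assume \eqref{additive}. Take any smooth projective model $Z$ with birational morphisms $p:Z\to X$ and $q:Z\to X'$. For a big class $D$ on $X$, let $N(D)$ be the negative part of the divisorial Zariski decomposition of $p^*D$ \cite{Na}. Its coefficients are convex and homogeneous in $D$.

Products of sections of $kA$ and $kL$ vanish along $k(N(A)+N(L))$. So \eqref{additive} gives
$$\vol\bigl(p^*(A+L)-N(A)-N(L)\bigr)=\vol\bigl(p^*(A+L)\bigr).$$
By \cite[Theorem A]{FKL}, subtracting an effective divisor from a big divisor preserves the volume only if it is at most the negative part. So $N(A)+N(L)\le N(A+L)$. By convexity equality holds, and $N$ is affine on the segment from $A$ to $L$.

The $q$-exceptional divisor $R(D)=p^*D-q^*f_*D$ depends linearly on $D$. In the interior of $\cC$ it is effective by the negativity lemma, and $f_*D$ is ample. So $N(D)=R(D)$ there. The two functions agree near $A$ and are affine on the segment, so $N(L)=R(L)$.

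In particular $R(L)$ is effective. Hence $L-f^*f_*L$ is an effective combination of $f$-exceptional divisors. Moreover, $q^*f_*L$ has zero negative part on every model $Z$. A big class with this property is nef \cite{ELMNP1}. So $f_*L$ is nef, and $L\in\cC$.
\end{proof}

\end{document}
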